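\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Random Cubic Graphs Are Not Globally Synchronizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is globally synchronizing if the only local minima of its Kuramoto energy are the states in which all phases agree. Random regular graphs of large degree have this property, and it has been conjectured that random $3$-regular graphs have it as well. We disprove the conjecture. With high probability, a random cubic graph on $n$ vertices has exponentially many local minima, all of them almost completely incoherent and almost orthogonal to one another. This remains true after an adversary inserts or deletes a small linear number of edges.

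The proof has a parallel in an analysis of Boppana's bisection algorithm by Schuster and Li\'skiewicz, in which the corrected adjacency matrix is split into one signed square per edge and bad edges are excluded by test vectors built around them. We use a test vector of finite amplitude to show that, in a cubic graph, an edge whose phase difference is at least $80^\circ$ can release a fixed amount of energy. We then construct incoherent states near which too little energy is available for many such releases.
\end{abstract}

\section{Introduction}

The homogeneous Kuramoto model \cite{Kur} is a standard model of synchronization in networks. Each vertex $v$ of a graph $G=(V,E)$ carries a phase $\theta_v$, and the phases follow the gradient flow of the energy
\begin{equation}\label{eq:energy}
\cE_G(\theta)=\sum_{\{u,v\}\in E}\bigl(1-\cos(\theta_u-\theta_v)\bigr).
\end{equation}
A state is \emph{synchronized} if all phases agree modulo $2\pi$. Any other local minimum of $\cE_G$ is called \emph{spurious}, and $G$ is \emph{globally synchronizing} if it has no spurious local minimum. The same notion arises in optimization. Minimizing \eqref{eq:energy} is the rank-two Burer--Monteiro form \cite{BM} of a semidefinite program, and global synchronization says that local search solves this program \cite{LXB}.

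We study the uniform distribution on simple $r$-regular graphs with $n$ vertices, mainly for $r=3$ and even $n$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. Abdalla, Bandeira, Kassabov, Souza, Strogatz and Townsend \cite{ABK} proved that a random $r$-regular graph is globally synchronizing w.h.p.\ when $r\ge 600$. For $r=2$ the statement is false, since a long cycle has stable states that wind around the circle. It was conjectured that this is the only exception (see \cite{ABK} and the problem list \cite{BKMR}):
\begin{quote}
\emph{A uniformly random $3$-regular graph is globally synchronizing w.h.p.}
\end{quote}
In this paper we show that the opposite is true.

\paragraph*{Our Results.}
Our main result is that a random cubic graph is w.h.p.\ \emph{not} globally synchronizing (Corollary~\ref{cor:random}). More precisely, for every $\beta>0$ it has $\exp(\Omega(n))$ local minima whose order parameter $\frac1n|\sum_v \exp(\ii\theta_v)|$ is at most $\beta$ and whose pairwise overlaps are at most $\beta$. Around each of them there is an open set of initial states from which the flow never synchronizes.

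The result holds also in an adversarial model. An adversary who sees the graph and may insert or delete $\xi n$ arbitrary edges, for a small constant $\xi>0$, cannot make it globally synchronizing. If the girth is at least $11$ and no edges are changed, then every edge of our states has a phase difference below $80^\circ$, and the Hessian has a spectral gap that does not depend on $n$ (Corollary~\ref{cor:girth}). These statements follow from a deterministic theorem about cubic graphs with three standard properties (Theorem~\ref{thm:main}).

Our argument has a parallel in the way in which Schuster and Li\'skiewicz \cite{SL} analyze Boppana's algorithm \cite{Bop}. They write the adjacency matrix, corrected on the diagonal, as a sum of one signed square per edge. Edges inside a part have the favorable sign and never harm the optimality certificate. Cut edges have the other sign, and a test vector built around cut edges with a thin neighborhood destroys the certificate. The Hessian of \eqref{eq:energy} has the same structure, with acute edges in the role of inner edges and obtuse edges in the role of cut edges.

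We show that at degree three a test vector forbids obtuse edges in a strong sense: away from short cycles, every such edge can release a fixed amount of energy. This lets us charge a price for each change of a winding number and still end with acute edges. The rest of the proof finds incoherent starting states from which only few such changes can be paid for.

\paragraph*{Related Works.}
Most results on global synchronization are positive. Taylor \cite{Tay} proved it for very dense graphs, and Kassabov, Strogatz and Townsend \cite{KST} for minimum degree at least $\frac34(n-1)$. Ling, Xu and Bandeira \cite{LXB} treated Erd\H{o}s--R\'enyi graphs. The expansion criterion of \cite{ABK} reaches the connectivity threshold of that model, and Jain, Mizgerd and Sawhney \cite{JMS} proved the hitting time version. McRae \cite{McR} gave a spectral criterion that lowers the degree needed for regular expanders. If the circle is replaced by a sphere of dimension at least two, every connected graph synchronizes \cite{MTG,MB}.

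The classical spurious minima are the twisted states on rings and circulant graphs \cite{WSG}. The work closest to ours is by DeVille and Ermentrout \cite{DE}, who studied stable patterns on small cubic graphs numerically and constructed special families that have them. We know of no earlier proof that random regular graphs of some degree $r\ge3$ have spurious minima.

Several of our tools are borrowed. Integer variables on the edges go back to Villain \cite{Vil}, and the description of acute equilibria by winding numbers is developed in \cite{JHSB}. Our penalized minimization is modeled on Ekeland's variational principle \cite{Eke}. That small subsets of a sparse random graph can be cut into bounded pieces was used by Janson and Thomason \cite{JT}. Running boundedly many rounds of local improvements is a standard device for local algorithms; see, for example, \cite{NO}.

\medskip
Section~\ref{sec:energy} fixes the notation and relates the Hessian to Boppana's correction vector. Section~\ref{sec:slip} shows how to remove an edge with a large angle. Section~\ref{sec:settled} provides the starting states, and Section~\ref{sec:main} turns them into exact local minima. Open problems follow in Section~\ref{sec:discussion}. The longer proofs are collected in Section~\ref{sec:proofs}.

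\section{The Kuramoto Energy and Its Correction Vector}\label{sec:energy}

Throughout, $G=(V,E)$ is a cubic graph on $n$ vertices whose edges are oriented arbitrarily. For $x\in\R^V$ and $e=(u,v)$ we write $\nabla x_e=x_v-x_u$. A \emph{state} is a vector $\theta\in\R^V$. The \emph{angle} of an edge $e$ is the distance from $\nabla\theta_e$ to $2\pi\Z$. The \emph{overlap} of two states and the \emph{order parameter} of a state are
\[
\ov(\theta,\theta')=\frac1n\Bigl|\sum_{v}\exp\bigl(\ii(\theta_v-\theta'_v)\bigr)\Bigr|,
\qquad \rho(\theta)=\ov(\theta,0).
\]
Two states have overlap $1$ exactly if they agree, modulo $2\pi$, up to a global rotation. In particular, synchronized states have $\rho=1$.

Let $A$ be the adjacency matrix of $G$. Define the matrix $A^{(\theta)}$ by $A^{(\theta)}_{uv}=A_{uv}\cos(\theta_u-\theta_v)$, and the \emph{correction vector} by $d^{(\theta)}=-A^{(\theta)}\mathbf 1$. The Hessian of $\cE_G$ at $\theta$ is $-(A^{(\theta)}+\diag(d^{(\theta)}))$, and its quadratic form is
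\begin{equation}\label{eq:squares}
x\ \longmapsto\ \sum_{e\in E}\cos(\nabla\theta_e)\,(\nabla x_e)^2 .
\end{equation}
If all phases are $0$ or $\pi$ and $y_v=\cos\theta_v$, then $d^{(\theta)}=-\diag(y)Ay$. This is the correction vector that \cite{SL} attaches to the cut $y$. Up to an overall sign and conjugation by $\diag(y)$, formula \eqref{eq:squares} is then the edge-by-edge decomposition used there.

By \eqref{eq:squares}, a critical point all of whose edges are acute is stable. The difficulty is to find such a point that is not synchronized. We will also use the following fact, which applies because the energy is real analytic.

\begin{theorem}[Absil and Kurdyka \cite{AK}]\label{thm:AK}
Every local minimum of a real analytic function is a Lyapunov stable equilibrium of its gradient flow.
\end{theorem}

\section{Removing an Edge with a Large Angle}\label{sec:slip}

We include the adversary from the beginning. Let $Y$ be a set of vertex pairs and let $G'=(V,E\triangle Y)$. The case $Y=\emptyset$ is all that is needed to disprove the conjecture. Put
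\[
\Delta(\theta)=\cE_{G'}(\theta)-\cE_G(\theta)=\sum_{\{u,v\}\in Y}\pm\bigl(1-\cos(\theta_u-\theta_v)\bigr).
\]

The \emph{ball} of an edge $e\in E$ is the subgraph of $G$ induced by the vertices at distance at most $4$ from an endpoint of $e$. We call $e$ \emph{regular} if its ball is a tree and contains no endpoint of a pair in $Y$. The remaining edges are \emph{exceptional} and form the set $X$. At most $46$ vertices are within distance $4$ of a given vertex, so every vertex lies in the balls of at most $138$ edges.

On regular edges we replace $1-\cos$ by a convex function. Let $a=4\pi/9$, which is $80^\circ$. Let $W$ be the even $C^1$ function with $W(0)=W'(0)=0$ and
\[
W''(t)=\begin{cases}\cos t& |t|\le a,\\ \cos a& a<|t|\le 2\pi,\\ 0&|t|>2\pi.\end{cases}
\]
Then $W(t)=1-\cos t$ for $|t|\le a$. Moreover $W$ is convex, it tends to infinity, and $W''\ge\cos a>1/6$ on $[-2\pi,2\pi]$. Put $W_e=W$ for regular edges and $W_e=1-\cos$ for exceptional edges. Direct integration gives $\sup|W'|<1.84$ and $W(\pi)<2.82$. Hence for every edge
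\begin{equation}\label{eq:W}
|W_e'|\le2,\qquad W_e'\text{ is $1$-Lipschitz},\qquad 0\le W_e\le3\ \text{ on }[-\pi,\pi].
\end{equation}

Since $W$ is not periodic, each edge needs a \emph{winding number}. For $\theta\in\R^V$ and $k\in\Z^E$ define
\[
\varphi_e=\nabla\theta_e+2\pi k_e,\qquad
H(\theta,k)=\sum_{e\in E}W_e(\varphi_e),\qquad
U(\theta)=\min_{k\in\Z^E}H(\theta,k).
\]
The minimum is attained by any $k$ that brings all $\varphi_e$ into $[-\pi,\pi]$. The function $U$ is continuous, $2\pi$-periodic in each phase, and invariant under global rotations.

The next lemma is the reason why degree three is special.

\begin{lemma}\label{lem:slip}
Let $\theta$ be a critical point of $H(\cdot,k)+\Delta$, and let $e$ be a regular edge with $|\varphi_e|\ge a$. Then there are $\theta'$ and $k'$ with $\|k'-k\|_1=1$ and
\[
H(\theta',k')+\Delta(\theta')<H(\theta,k)+\Delta(\theta)-\tfrac16 .
\]
\end{lemma}

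\begin{proof}
Let $e=(u,v)$. By symmetry we may assume $\varphi_e\ge a$. Removing $e$ splits its ball into two binary trees of depth $4$, rooted at $u$ and at $v$. Define a test vector $\psi$ that equals $(2^{4-t}-1)/15$ at depth $t$ below $v$, equals $-(2^{4-t}-1)/15$ at depth $t$ below $u$, and vanishes outside the ball. Then $\nabla\psi_e=2$ and
\[
\sum_{f\ne e}(\nabla\psi_f)^2=2\sum_{t=1}^4 2^t\Bigl(\frac{2^{4-t}}{15}\Bigr)^2=\frac{32}{15}.
\]
Let $s=2\pi-2a=10\pi/9$, $h=\frac s2\psi$ and $\theta'=\theta+h$. Obtain $k'$ from $k$ by decreasing $k_e$ by one.

On $e$ the value $\varphi_e$ becomes $\varphi_e+s-2\pi=\varphi_e-2a$. Since $|\varphi_e-2a|\le\varphi_e$, the energy of $e$ does not increase. The function $\Delta$ does not depend on the phases in the ball. So $\Delta(\theta')=\Delta(\theta)$, and criticality gives $\sum_{f\in E} W_f'(\varphi_f)\nabla h_f=0$. By \eqref{eq:W}, the total change on the edges $f\neq e$ is at most
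\[
\sum_{f\ne e}\Bigl(W_f'(\varphi_f)\nabla h_f+\tfrac12(\nabla h_f)^2\Bigr)
=-sW'(\varphi_e)+\frac{4s^2}{15}
\le-s\Bigl(\sin a-\frac{4s}{15}\Bigr).
\]
Finally, $s>3.49$, $\sin a>0.984$ and $4s/15<0.931$, so the right-hand side is less than $-0.18$.
\end{proof}

\section{Locally Optimal States in Sparse Graphs}\label{sec:settled}

We make no attempt to optimize constants, and fix
\[
L=10^9,\qquad \sigma=200^{-L}.
\]
For $\delta>0$ we call a cubic graph \emph{$\delta$-typical} if it has the following properties.
\begin{enumerate}
\item[(T1)] Every $x\in\R^V$ with mean $\bar x$ satisfies $\sum_e(\nabla x_e)^2\ge\frac1{10}\sum_v(x_v-\bar x)^2$.
\item[(T2)] Every set $S$ of at most $\sigma n$ vertices spans at most $(1+1/L)|S|$ edges.
\item[(T3)] At most $\delta n/2$ edges have a ball that is not a tree.
\end{enumerate}

\begin{lemma}\label{lem:typical}
For every fixed $\delta>0$, a random cubic graph is $\delta$-typical w.h.p.
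\end{lemma}

Property (T2) implies that a change of a small fraction of the phases is, up to a small error, a union of separate changes of bounded size.

\begin{lemma}\label{lem:pieces}
Suppose that $G$ satisfies \textup{(T2)} and that $|S|\le\sigma n$. Then there is a set $R\subseteq S$ with $|R|\le3|S|/L$ such that every component of $G[S\setminus R]$ has at most $L$ vertices.
\end{lemma}

We therefore look for states that changes of bounded size can hardly improve. Let $\cK$ be the family of vertex sets of size at most $L$ that induce connected subgraphs. For $K\in\cK$ define the \emph{gain}
\[
g(\theta,K)=U(\theta)-\min\{U(\theta'):\ \theta'_v=\theta_v\text{ for all }v\notin K\}\ \ge0 .
\]
A state $\theta$ is \emph{$\eps$-settled} if $\sum_{K\in\cK}g(\theta,K)\le\eps n$. The synchronized states are settled, but so are many others.

\begin{lemma}\label{lem:settled}
For all $\eps,\beta>0$ there are $c>0$ and $n_0$ such that the following holds. For every cubic graph on $n\ge n_0$ vertices and every $Y$, there are at least $\exp(cn)$ $\eps$-settled states whose order parameters and pairwise overlaps are less than $\beta/2$.
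\end{lemma}

These states come from independent uniform phases by a bounded number of rounds of local improvements. Such a process lowers the energy until little local gain is left, but it cannot correlate distant vertices.

\section{Spurious Minima in the Adversarial Model}\label{sec:main}

A settled state is only approximately critical, and it may contain some obtuse edges. Repairing them could in principle start an avalanche that ends in a synchronized state. The next lemma bounds the energy that such an avalanche has available. We work under the assumptions
\begin{equation}\label{eq:ass}
\delta\le\frac{\sigma}{2\cdot10^6},\qquad n\ge\frac1\delta,\qquad G\text{ is $\delta$-typical},\qquad |Y|\le\frac{\delta n}{600},
\end{equation}
and we put $\eps=\delta^2/6$ and $D=\lceil\delta n\rceil$. Note that $\delta n\le D\le2\delta n$, and that $|X|\le\delta n/2+276|Y|\le D$.

\begin{lemma}\label{lem:flat}
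Assume \eqref{eq:ass}. Let $\theta^0$ be $\eps$-settled, and choose $k^0$ so that $\varphi^0=\nabla\theta^0+2\pi k^0$ lies in $[-\pi,\pi]^E$. Let $\|k-k^0\|_1\le D$, and let $\theta$ be a critical point of $H(\cdot,k)+\Delta$. Then
\begin{enumerate}
\item[\textup{(a)}] $H(\theta,k)\ge U(\theta^0)-0.08\,D$, and
\item[\textup{(b)}] after a global rotation of $\theta$, we have $\frac1n\sum_v|\exp(\ii\theta_v)-\exp(\ii\theta^0_v)|\le2\sqrt{10^6D/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Sketch of proof]
Split $\theta-\theta^0$ into a uniformly small part and a remainder. Convexity and (T1) show that the remainder is supported on $O(D)$ vertices. The small part gains almost no energy, because $W$ is convex and $\theta^0$ is almost critical. The remainder gains almost no energy, because its support falls into bounded pieces and $\theta^0$ is settled. The full proof is in Section~\ref{sec:proofs}.
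\end{proof}

So $D$ changes of winding numbers release at most $0.08D$ units of energy, while by Lemma~\ref{lem:slip} each repair releases more than $1/6$. We exploit this gap with the following construction.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{\textbf{Construction.} Input: an $\eps$-settled state $\theta^0$.
\begin{enumerate}
\item Choose $k^0$ as in Lemma~\ref{lem:flat}.
\item Among all $\theta\in\R^V$ and all $k\in\Z^E$ with $\|k-k^0\|_1\le D$, minimize
\[
F(\theta,k)=H(\theta,k)+\Delta(\theta)+\tfrac16\|k-k^0\|_1 .
\]
\item Output the state $\theta$ of a minimizing pair.
\end{enumerate}}}
\medskip

The penalty involves only the winding numbers, so it exerts no force on the phases. This is why the output is an exact equilibrium.

\begin{theorem}\label{thm:main}
For every $\beta\in(0,1)$ there are $\delta,c>0$ such that the following holds for all large $n$. Let $G$ be a $\delta$-typical cubic graph on $n$ vertices, and let $G'$ arise from $G$ by inserting or deleting at most $\delta n/600$ edges. Then $\cE_{G'}$ has at least $\exp(cn)$ local minima whose order parameters and pairwise overlaps are at most $\beta$. In each of them, every regular edge has an angle less than $80^\circ$.
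\end{theorem}

\begin{proof}
Let $\delta=\min\{\sigma,\beta^2/64\}/(2\cdot10^6)$, so that \eqref{eq:ass} holds for large $n$. Apply the construction to an $\eps$-settled state $\theta^0$.

We first check that the minimum is attained. There are finitely many admissible $k$. For each of them, $F$ does not change when $2\pi$ is added to all phases in one component of $(V,E\setminus X)$. We may thus restrict one phase per component to $[0,2\pi]$. Since $W$ tends to infinity and all other terms are bounded below, the sublevel sets are then compact.

Let $(\theta,k)$ be a minimizer. Then $\theta$ minimizes $H(\cdot,k)+\Delta$, so it is a critical point of this function. We have $F(\theta,k)\le F(\theta^0,k^0)$ and $H(\theta^0,k^0)=U(\theta^0)$. Lemma~\ref{lem:flat}(a) therefore gives
\[
\tfrac16\|k-k^0\|_1\le U(\theta^0)-H(\theta,k)+\Delta(\theta^0)-\Delta(\theta)\le0.08\,D+2|Y|<\tfrac16D .
\]
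Hence $\|k-k^0\|_1\le D-1$, and every $k'$ with $\|k'-k\|_1=1$ is admissible. If a regular edge had $|\varphi_e|\ge a$, then Lemma~\ref{lem:slip} would lower $H+\Delta$ by more than $1/6$ and raise the penalty by at most $1/6$. This contradicts minimality.

So $|\varphi_e|<a$ on all regular edges. In a neighborhood of $\theta$ we then have $H(\cdot,k)=\cE_G$, and thus $H(\cdot,k)+\Delta=\cE_{G'}$. Therefore $\theta$ is a local minimum of $\cE_{G'}$.

Now apply the construction to each of the states from Lemma~\ref{lem:settled}. By Lemma~\ref{lem:flat}(b), each output is, after a rotation, within average distance $2\sqrt{2\cdot10^6\delta}\le\beta/4$ of its input. Replacing one state by another at average distance $\beta/4$ changes an overlap by at most $\beta/4$. So the outputs have order parameters and pairwise overlaps at most $\beta$. Since $\beta<1$, they are distinct and none is synchronized.
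\end{proof}

Together with Lemma~\ref{lem:typical} and Theorem~\ref{thm:AK}, this settles the conjecture.

\begin{corollary}\label{cor:random}
For every $\beta\in(0,1)$ there are $c,\xi>0$ such that a random cubic graph $G$ w.h.p.\ has the following property. Every graph obtained from $G$ by inserting or deleting at most $\xi n$ edges has at least $\exp(cn)$ Lyapunov stable local minima whose order parameters and pairwise overlaps are at most $\beta$. In particular, $G$ is w.h.p.\ not globally synchronizing.
\end{corollary}

If the ball of an edge is not a tree, then it contains a cycle of length at most $10$. So there are no exceptional edges when $Y=\emptyset$ and the girth is at least $11$. From \eqref{eq:squares}, (T1) and $\cos a>1/6$ we obtain:

\begin{corollary}\label{cor:girth}
Suppose that in Theorem~\ref{thm:main} we have $G'=G$ and the girth is at least $11$. Then at each of the local minima all angles are less than $80^\circ$, and the Hessian is at least $1/60$ on the orthogonal complement of $\mathbf 1$.
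\end{corollary}

A random cubic graph has girth at least $11$ with probability bounded away from zero \cite{Bol}.

\section{Discussion and Open Problems}\label{sec:discussion}

The smallest degree $r$ for which random $r$-regular graphs are globally synchronizing remains unknown. Our method stops at $r=3$. In degree $r$, the quadratic cost of the best test vector in Lemma~\ref{lem:slip} is about $(r-2)s^2/4$, the linear gain is at most $s$ at the threshold angle, and an acute threshold forces $s\ge\pi$. The cost is smaller than the gain only if $(r-2)\pi<4$. An argument for $r=4$ would probably have to allow obtuse edges.

We have shown that spurious minima exist, but not that the flow is likely to find them. Does the flow on a random cubic graph, started from independent uniform phases, synchronize with probability tending to zero? It would also be interesting to remove (T2). This would show that every sufficiently large cubic expander of large girth has spurious minima.

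\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Lemma~\ref{lem:typical}}

By Friedman's theorem \cite{Fri}, the second largest adjacency eigenvalue of a random cubic graph is w.h.p.\ at most $2\sqrt2+0.01$. This is less than $3-1/10$, which gives (T1).

For the other two properties we use the pairing model \cite{Bol}. It matches $3n$ half-edges uniformly at random. The result is simple with probability bounded away from zero, and conditioned on this event it is a uniform cubic graph. So it suffices to prove that (T2) and (T3) hold w.h.p.\ for the pairing.

The expected number of cycles of length at most $10$ is $O(1)$. A ball that is not a tree contains such a cycle, and each cycle lies in at most $138$ balls. Markov's inequality gives (T3).

Let $|S|=s\le\sigma n$ and $m=\lceil(1+1/L)s\rceil$. If $S$ spans at least $m$ edges, then $2m\le3s$, and some $m$ of the $3s$ half-edges of $S$ are paired with $m$ further half-edges of $S$. Fix the first $m$ half-edges, in one of at most $8^s$ ways, and expose their partners one at a time. Each partner lies in $S$ with conditional probability at most $3s/(3n-2m)\le2s/n$. So the expected number of sets of size $s$ that violate (T2) is at most
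\[
\Bigl(\frac{\mathrm e n}{s}\Bigr)^s8^s\Bigl(\frac{2s}{n}\Bigr)^{(1+1/L)s}\le\Bigl(32\,\mathrm e\,(s/n)^{1/L}\Bigr)^s .
\]
By the choice of $\sigma$ this is at most $2^{-s}$, and for fixed $s$ it tends to $0$. The sum over $1\le s\le\sigma n$ tends to $0$ by dominated convergence.\qed

\subsection*{Proof of Lemma~\ref{lem:pieces}}

Let $S'$ be the union of those components of $G[S]$ that have more than $L$ vertices. There are at most $|S'|/L$ of them. Choose a spanning tree in each. By (T2), applied to $S'$, the number of edges of $G[S']$ outside these trees is at most
\[
(1+1/L)|S'|-\bigl(|S'|-|S'|/L\bigr)=2|S'|/L .
\]
Put one endpoint of each such edge into $R$.

Next, root the trees. As long as some vertex has more than $L$ descendants, counting itself, take a deepest such vertex, put it into $R$, and detach its subtree. Each step detaches more than $L$ vertices, so there are at most $|S'|/L$ steps. After deleting $R$, only tree edges remain inside $S'$, and they form components of at most $L$ vertices.\qed

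\subsection*{Proof of Lemma~\ref{lem:settled}}

In this proof we regard phases as elements of $\R/2\pi\Z$. Say that two members of $\cK$ \emph{conflict} if they intersect or are joined by an edge. Since $G$ is cubic, the number of sets in conflict with a given one is bounded in terms of $L$. So $\cK$ can be partitioned into $Q=Q(L)$ classes without conflicts.

To \emph{update} a set $K$ means to add to the phases in $K$ the lexicographically smallest vector in $[0,2\pi]^K$ that minimizes $U$. The minimizers form a compact set, so this vector exists, and it is a Borel function of the state. It depends only on the phase differences along the edges that meet $K$. The sets of one class can be updated simultaneously, and this lowers $U$ by the sum of their gains.

Let $\theta^{(0)}$ have independent uniform phases. Given the law of $\theta^{(t)}$, choose a class that maximizes $\Ex\sum_{K}g(\theta^{(t)},K)$, where the sum runs over the class. This choice does not depend on the outcome of the random phases. Update all sets of the chosen class to obtain $\theta^{(t+1)}$. Then
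\[
\Ex\,U(\theta^{(t)})-\Ex\,U(\theta^{(t+1)})\ge\frac1Q\,\Ex\sum_{K\in\cK}g(\theta^{(t)},K).
\]
By \eqref{eq:W} we have $0\le U\le3|E|<5n$. Let $T=\lceil10Q/\eps\rceil$. Then for some $t<T$ the expected total gain is at most $\eps n/2$. Fix this $t$ and write $\Theta=\theta^{(t)}$. By Markov's inequality, $\Theta$ is $\eps$-settled with probability at least $1/2$.

Now fix any state $\theta^*$ and consider
\[
Z=\frac1n\sum_v\exp\bigl(\ii(\Theta_v-\theta^*_v)\bigr).
\]
Updates commute with global rotations, so the law of $\Theta$ is rotation invariant and $\Ex Z=0$. In one round, the new phase of a vertex depends only on phases within distance $L$. Hence one initial phase affects at most $N=3\cdot2^{TL}$ coordinates of $\Theta$, and changing it alters $Z$ by at most $2N/n$. The bounded differences inequality \cite{McD}, applied to the real and the imaginary part, gives
\[
\Pr\bigl[\ov(\Theta,\theta^*)\ge\beta/2\bigr]\le4\exp(-2cn),\qquad\text{where } c=\frac{\beta^2}{32N^2}.
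\]

We select the states one after another. Suppose that fewer than $\exp(cn)$ have been selected. The probability that $\Theta$ has overlap at least $\beta/2$ with one of them, or with the state $0$, is at most $4(\exp(cn)+1)\exp(-2cn)$. For large $n$ this is less than $1/2$. So some $\eps$-settled outcome of $\Theta$ can be added to the selection.\qed

\subsection*{Proof of Lemma~\ref{lem:flat}}

Let $\eta=1/400$ and $\varphi=\nabla\theta+2\pi k$. Let $B$ consist of the exceptional edges and the edges with $k_e\neq k^0_e$. Then $|B|\le2D$.

Both $H$ and $\Delta$ are invariant under global rotations, so we may assume that $h=\theta-\theta^0$ has median $0$. Write $h=p+q$, where
\[
p_v=\max\{-\eta,\min\{\eta,h_v\}\},\qquad S=\{v:|h_v|>\eta\}.
\]
Then $q$ is supported on $S$, the vector $p$ has median $0$, and $|\nabla p_e|\le2\eta$. Both $p_v$ and $q_v$ are nondecreasing functions of $h_v$. Therefore
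\begin{equation}\label{eq:signs}
\nabla p_e\,\nabla q_e\ge0,\qquad W_e=W,\qquad \varphi_e=\varphi^0_e+\nabla p_e+\nabla q_e\qquad\text{for all }e\notin B .
\end{equation}

\paragraph*{Step 1: both states are almost critical in direction $p$.}
Let $b_v$ be the partial derivative of $H(\cdot,k^0)$ at $\theta^0$ with respect to the phase of $v$. By \eqref{eq:W}, changing $\theta^0_v$ by $-b_v/3$ lowers $H(\cdot,k^0)$ by at least $b_v^2/6$. We have $U\le H(\cdot,k^0)$, with equality at $\theta^0$, so $g(\theta^0,\{v\})\ge b_v^2/6$. As $\theta^0$ is $\eps$-settled, it follows that $\sum_vb_v^2\le6\eps n=\delta^2n$. By the Cauchy--Schwarz inequality, $\sum_v|b_v|\le\delta n\le D$. Hence
\begin{equation}\label{eq:crit0}
\Bigl|\sum_eW_e'(\varphi^0_e)\nabla p_e\Bigr|=\Bigl|\sum_vb_vp_v\Bigr|\le\eta D .
\end{equation}
The derivative of $\Delta$ in direction $p$ is at most $2\eta|Y|\le\eta D$ in absolute value. Since $\theta$ is critical for $H(\cdot,k)+\Delta$, we also have
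\begin{equation}\label{eq:crit1}
\Bigl|\sum_eW_e'(\varphi_e)\nabla p_e\Bigr|\le\eta D .
\end{equation}

\paragraph*{Step 2: the set $S$ is small.}
Let $e\notin B$. We use \eqref{eq:signs}, the monotonicity of $W'$, and the bound $W''\ge1/6$ on $[-2\pi,2\pi]$. This interval contains both $\varphi^0_e$ and $\varphi^0_e+\nabla p_e$. We obtain
\[
\bigl(W'(\varphi_e)-W'(\varphi^0_e)\bigr)\nabla p_e\ge\bigl(W'(\varphi^0_e+\nabla p_e)-W'(\varphi^0_e)\bigr)\nabla p_e\ge\tfrac16(\nabla p_e)^2 .
\]
For $e\in B$, \eqref{eq:W} gives $(W_e'(\varphi_e)-W_e'(\varphi^0_e))\nabla p_e\ge-8\eta$. We sum over all edges and apply \eqref{eq:crit0} and \eqref{eq:crit1}:
\[
\frac16\sum_{e\notin B}(\nabla p_e)^2\le2\eta D+8\eta|B|\le18\eta D .
\]
The edges of $B$ contribute at most $8\eta^2D$ to $\sum_e(\nabla p_e)^2$, so this sum is at most $110\eta D$.

The mean and a median of a vector differ by at most its standard deviation. As $p$ has median $0$, this gives $\sum_vp_v^2\le2\sum_v(p_v-\bar p)^2$. By (T1),
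\begin{equation}\label{eq:p}
\frac1{\eta^2}\sum_vp_v^2\le\frac{20\cdot110\,D}{\eta}\le10^6D .
\end{equation}
Since $|p_v|=\eta$ on $S$, we conclude that $|S|\le10^6D\le2\cdot10^6\delta n\le\sigma n$.

Moreover, $|\exp(\ii h_v)-1|\le\min\{|h_v|,2\}\le2|p_v|/\eta$. Together with \eqref{eq:p} and the Cauchy--Schwarz inequality, this proves (b).

\paragraph*{Step 3: the part $p$ gains little.}
We compare $(\theta,k)$ with $(\theta^0+q,k)$, whose edge values are $\varphi'_e=\varphi_e-\nabla p_e$. For $e\notin B$ we have $\varphi'_e=\varphi^0_e+\nabla q_e$. Convexity and \eqref{eq:signs} give
\[
W(\varphi_e)-W(\varphi'_e)\ge W'(\varphi'_e)\nabla p_e\ge W'(\varphi^0_e)\nabla p_e .
\]
For $e\in B$, \eqref{eq:W} gives
\[
W_e(\varphi_e)-W_e(\varphi'_e)\ge-4\eta\ge W_e'(\varphi^0_e)\nabla p_e-8\eta .
\]
Summing over all edges and using \eqref{eq:crit0}, we get
\begin{equation}\label{eq:step3}
H(\theta,k)\ge H(\theta^0+q,k)-\eta D-8\eta|B|\ge U(\theta^0+q)-17\eta D .
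\end{equation}

\paragraph*{Step 4: the part $q$ gains little.}
Apply Lemma~\ref{lem:pieces} to $S$, and let $q'$ be the vector $q$ with its entries on $R$ replaced by $0$. At most $3|R|$ edges meet $R$, and each edge contributes a value in $[0,3]$ to $U$. Hence
\[
U(\theta^0+q)\ge U(\theta^0+q')-9|R|\ge U(\theta^0+q')-27|S|/L .
\]
The components of $G[S\setminus R]$ belong to $\cK$, and no edge joins two of them. So the change of $U$ caused by $q'$ is the sum of the changes caused by its restrictions to these components. The restriction to a component $K$ lowers $U$ by at most $g(\theta^0,K)$. Since $\theta^0$ is $\eps$-settled, it follows that $U(\theta^0+q')\ge U(\theta^0)-\eps n$.

Combining this with \eqref{eq:step3} yields
\[
H(\theta,k)\ge U(\theta^0)-17\eta D-\frac{27|S|}{L}-\eps n .
\]
Here $17\eta=0.0425$, $\,27|S|/L\le0.027D$, and $\eps n\le\delta D/6\le0.01D$. The three losses add up to less than $0.08D$, which proves (a).\qed

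\end{document}
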